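\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bp}{\widehat{\mathbb P}^2}
\newcommand{\bM}{\widehat M}
\newcommand{\bZ}{\widehat Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbb S}
\newcommand{\q}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\mathsf e}
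\newcommand{\sh}{\mathsf h}
\newcommand{\sR}{\mathsf R}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Blow-up formula from Schur complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima and Yoshioka compared moduli spaces of rank $r$ framed sheaves on
the plane and on its blow-up by a recursive algorithm. They deduced blow-up
equations for the line bundles $\mu(C)^d\otimes\det\cV^l$ with $d$ and $l$ in
short intervals. We prove a closed formula for all $d$, $l$ and all Chern
classes: the cohomology of the line bundle is isomorphic to that of a single
rectangular Schur complex on a moduli space for the plane. For $|l|\le r$
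this gives a blow-up equation for every $d\in\Z$. We also replace the
algorithm by one residue, compute its universal classes from a determinant,
and extend the numerical formulas to projective surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\colon\bp\to\PP^2$ be the blow-up of the origin $0\in\C^2$, with
exceptional curve $C$, and fix $r\ge1$. Write $M(n)$ for the moduli space of
framed torsion free sheaves of rank $r$ on $\PP^2$ with $c_2=n$. Write
$\bM(k,n)$ for that of sheaves $E$ on $\bp$ with $(c_1(E),[C])=k$ and
$c_2(Rp_*E)=n$.

Nakajima and Yoshioka \cite{P3} related integrals over these spaces by a
wall-crossing formula. For a general integrand they obtained an algorithm. It
shows that certain universal classes $\Omega_j$ exist, but its recursion was
left unsolved. For integrands which are twisted only a little along $C$ they
obtained vanishing theorems. The $K$-theoretic one \cite[Th.~2.11]{P3} gives
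\begin{equation}\label{eq:old}
 \chi(\bM(0,n),\mu(C)^d\otimes\det\cV_0^l)=\chi(M(n),\det\cV^l),
 \qquad 0\le d,l\le r,\tag{$*$}
\end{equation}
and the vanishing of finitely many such characters for $0<k<r$. Here $\mu(C)$
is the Donaldson line bundle, and $\cV_0$, $\cV$ are tautological bundles.

Our first main result, Theorem~\ref{thm:main}, treats all $k$, $d$ and $l$,
and each cohomology group separately. Let $\cW$ be the derived fiber at $0$
of the universal sheaf for $M(n)$. In the simplest case $l=0$, $0\le k<r$,
$d=-j\le0$, take $N\equiv k\bmod r$ with $j\le N<j+r$. Then
\[
 H^i\bigl(\bM(k,n),\mu(C)^{-j}\bigr)\cong
 H^i\Bigl(M\bigl(n+\tfrac{(N+k)(N-k-r)}{2r}\bigr),\,S_{(j^N)}\cW\Bigr)
\]
as torus modules, up to an explicit character. The Schur complex
$S_{(j^N)}\cW$ is attached to the rectangle with $N$ rows and $j$ columns.
The identity \eqref{eq:old} is the case of the empty rectangle. The algorithm
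of \cite{P3} lowers $c_2$, and it is by raising $c_2$ instead that we reach a
formula with one term. The rectangle is independent of $n$ when $|l|<r$, and
also when $|l|=r$ if one allows a duality (Theorem~\ref{thm:dual}). For
$|l|>r$ it grows with $n$.

Our second main result, Theorem~\ref{thm:res}, writes the integral of an
arbitrary tautological class as one residue. We use it to compute the classes
$\Omega_j$ from a determinant (Theorem~\ref{thm:Omega}). Modulo the product
$\ve_1\ve_2$ of the equivariant parameters, this is a substitution into the
determinant. In general it requires a power of one explicit linear operator,
which we do not evaluate further. In $K$-theory we get equivariant blow-up
polynomials with integer coefficients in every rank
(Theorem~\ref{thm:poly}).

Kuhn and Tanaka \cite{KT} have carried the algorithm over to virtual classes
on projective surfaces. Outside the range \eqref{eq:old}, G\"ottsche \cite{G}
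found nonequivariant blow-up polynomials in rank two, and Shchechkin \cite{Sh}
derived some equivariant relations in rank two. Wang \cite{W} proposed
blow-up equations for general $d$ in terms of Wilson loops, that is,
insertions built from $\cW$; see also \cite{LWZ,GM}.

We rely on the description of the intermediate moduli spaces as Grassmannians
in two ways. It comes from \cite[Th.~4.1]{P2}, and was applied to derived
categories by Koseki \cite{Ko} and by Jiang, Li and Zhao \cite{JLZ}. Li, Liu
and Shi \cite{LLS} used it to compute the blow-up factor of Chern integrals
on Hilbert schemes. Theorems~\ref{thm:res} and~\ref{thm:Omega} extend their
argument to all ranks and to the equivariant setting. The further observation
behind Theorem~\ref{thm:main} is that every wall falls under one of two cases
of Bott's theorem. Either the wall leaves the cohomology unchanged, or the
direct image just beyond it is a Schur complex.

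We state the two main results in \S\ref{sec:main}, and apply them in
\S\ref{sec:appl} and \S\ref{sec:part}. Their geometric input is proved in
\S\ref{sec:quiver} and \S\ref{sec:wall}. Projective surfaces, with rank and
degree coprime, are treated in \S\ref{sec:proj}.

\section{Main result}\label{sec:main}

\subsection*{Notations}
Everything is equivariant for $T=(\C^*)^2\times(\C^*)^r$.
\begin{itemize}
\item $q_i=e^{-\ve_i}$ are the characters of the coordinate functions of
$\C^2$. We put $q=q_1q_2$ and $\ve=\ve_1+\ve_2$.
\item $W=w_1+\dots+w_r$ is the framing space along the line at infinity
$\ell_\infty$, and $w=w_1\cdots w_r$.
\item Line bundles of invariant divisors have their natural linearizations.
We put $C_a=\cO_C((a+1)C)$, which has degree $-a-1$ on $C$.
\item Pull-backs, restrictions and tensor products are derived. Along the
surface, $R\Gamma$ denotes the direct image to the moduli space.
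\item $\Res$ is the coefficient of $z^{-1}$, or of $(z_1\cdots z_N)^{-1}$, in
the expansion at infinity.
\end{itemize}
Integrals and Euler characteristics are defined by localization, as in
\cite[\S4]{NY}. We allow all $n\in\Z$, so moduli spaces may be empty.

\subsection{Framed moduli spaces}
Let $m\ge0$. A framed sheaf $E$ on $\bp$ is \emph{$m$-stable} if it is
torsion free off $C$ and $\Hom(E,C_m)=0=\Hom(C_{m-1},E)$. By \cite{P1} and
\cite[\S4.1]{P3}, these sheaves have a smooth fine moduli space $\bM^m(k,n)$
of dimension $r(2n-k)-k^2$. Let $\cE$ be its universal sheaf. The spaces
$H^1(E(-\ell_\infty))$ and $H^1(E(C-\ell_\infty))$ form bundles $\cV_0$ and
$\cV_1$ of ranks $n$ and $n-k$. We have
\begin{equation}\label{eq:stab}
 \bM^m(k,n)=\bM(k,n)\qquad\text{for }m\ge n-k.
\end{equation}
Indeed this holds for $m\gg0$. By \cite[\S4.4]{P3}, an $m$-stable or
$(m+1)$-stable sheaf is built by an extension from copies of $C_m$ and a
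sheaf with both properties. Each copy contributes $m+1$ to the rank of
$\cV_1$, so none occurs when $m\ge n-k$.

Put $\mu=\det\cV_1\otimes\det\cV_0^{-1}$. This is the line bundle $\mu(C)$ of
\cite{P3} up to a character, which is trivial for $k=0$. For $l,d\in\Z$ set
\begin{gather*}
 \cL_{l,d}=\det\cV_0^{l}\otimes\mu^d,\qquad N_a=k+ar,\qquad d_a=d+al,\\
 s_m=(m-1)k+\frac{m(m-1)}2\,r,\qquad
 \kappa_m=\prod_{a=0}^{m-1}(wq^{N_a})^{d_a}.
\end{gather*}
Note that $s_{m+1}-s_m=N_m$.

\subsection{Two Grassmannians}\label{subsec:Gr}
Let $\cF$ be the universal sheaf for $M(n)$, and $\cV$ the bundle with fibers
$H^1(F(-\ell_\infty))$. The ADHM monad represents $\cW=\cF|_0$ by a complex
of vector bundles $\alpha\colon\cA\to\cB$ in degrees $-1,0$, of ranks $n$ and
$n+r$. Its class is $W-(1-q_1)(1-q_2)\cV$, and $\det\cW=w$.

For $N\ge0$, let $X_+(n,N)$ be the zero scheme of $\cA\to\cQ$ in the
Grassmann bundle of rank $N$ quotients $\cB\to\cQ$. Let $X_-(n,N)$ be the
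zero scheme of $\cS\to\cB$ in the Grassmann bundle of rank $N$ subbundles
$\cS\subset\cA$. Their projections $\pi_\pm$ to $M(n)$ have expected relative
dimensions $N(r-N)$ and $-N(r+N)$ respectively.

\begin{Proposition}\label{prop:Gr}
Let $N=N_m\ge0$. There are isomorphisms
\[
 X_+(n+s_m,N)\cong\bM^m(k,n)\cong X_-(n+s_{m+1},N)
\]
under which $\cS=q\cQ$. Both zero schemes have the expected dimension if they
are nonempty. In $K$-theory we have
\begin{gather}
 \pi_-^*\cV=\pi_+^*\cV+\cQ,\qquad
 \pi_-^*\cF=\pi_+^*\cF-\cO_0\boxtimes\cQ,\label{eq:F}\\
 \cE=\pi_+^*\Bigl(p^*\cF+\sum_{a=0}^{m-1}C_a\boxtimes\cW\Bigr)
   -C_{m-1}\boxtimes\cQ.\label{eq:E}
\end{gather}
Moreover
\begin{equation}\label{eq:L}
\begin{split}
 \cL_{l,d}&\cong\kappa_m\,\pi_+^*\det\cV^l\otimes\det\cQ^{-d_{m-1}}\\
 &\cong\kappa_{m+1}\,\pi_-^*\det\cV^l\otimes(w\det\cS)^{-d_m}.
\end{split}
\end{equation}
\end{Proposition}

This is the framed form of \cite[Th.~4.1]{P2}. We prove it in
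\S\ref{sec:quiver}, since we need the torus weights.

\subsection{Blow-up formula for line bundles}
In all the theorems we assume $|k|<r$, which can be arranged by tensoring
with a power of $\cO(C)$. Let $S_\lambda\cW$ be the Schur complex of a
partition $\lambda$. Put $\bS_{0,j}=\cO$, and for $N>0$ put
\[
 \bS_{N,j}=
 \begin{cases}
  S_{((-j)^N)}\cW & \text{if }j\le\min(0,r-N),\\
  0 & \text{if $N<r$ and $0<j<r$},\\
  (S_{((j-r)^N)}\cW)^\vee\otimes w^{-N}[N(N-r)] & \text{if }j\ge\max(r,N).
 \end{cases}
\]
Call an integer $a\ge-1$ \emph{critical} unless
\[
 N_a\ge0\quad\text{and}\quad -N_a\le d_a\le N_a+r.
\]
The integer $-1$ is always critical.

\begin{Theorem}\label{thm:main}
Let $l,d,n\in\Z$. Choose an integer $b\ge\max(1,n-k)$, and let $m-1$ be the
largest critical integer less than $b$. Then $\bS_{N_m,d_{m-1}}$ is defined,
and for every $i$ there is an isomorphism of $T$-modules
\[
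 H^i\bigl(\bM(k,n),\cL_{l,d}\bigr)\cong\kappa_m\otimes
 H^i\bigl(M(n+s_m),\,\det\cV^l\otimes\bS_{N_m,d_{m-1}}\bigr).
\]
\end{Theorem}

The proof is in \S\ref{sec:wall}. We introduce the generating functions
\[
 \bZ_{l,k,d}=\sum_n\q^n\chi(\bM(k,n),\cL_{l,d}),\qquad
 \langle g\rangle_l=\sum_n\q^n\chi(M(n),\det\cV^l\otimes g).
\]
Suppose that only finitely many integers are critical, as always happens for
$|l|<r$. Let $m-1$ be the largest. Then this $m$ serves for all $n$, and
\begin{equation}\label{eq:blowup}
 \bZ_{l,k,d}=\kappa_m\,\q^{-s_m}\,\langle\bS_{N_m,d_{m-1}}\rangle_l.
\end{equation}
Under the hypotheses of \cite[Th.~2.11]{P3} we have $m=0$. The two parts of
that theorem are the cases $\bS=\cO$ and $\bS=0$.

\subsection{Blow-up formula for general integrands}
Let $\Phi(\cE)$ be a polynomial in slant products $\ch_i(\cE)/\gamma$, or a
formal series of such polynomials. Write $c_i=c_i(\cW)$ and
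\[
 Y(z)=\sum_{i\ge0}(-1)^ic_iz^{r-i}.
\]

\begin{Theorem}\label{thm:res}
If $N=N_m\ge0$, then
\begin{multline*}
 \int_{\bM^m(k,n)}\Phi(\cE)=\frac1{N!}\int_{M(n+s_m)}\Res\biggl[
 \frac{\prod_{i\ne j}(z_i-z_j)}{\prod_iY(z_i)}\\
 \times\Phi\Bigl(p^*\cF+\sum_{a=0}^{m-1}C_a\boxtimes\cW
 -\sum_{i=1}^NC_{m-1}\boxtimes e^{z_i}\Bigr)\biggr].
\end{multline*}
For $m\ge n-k$ this is the integral over $\bM(k,n)$.
\end{Theorem}

\begin{proof}
Let $a_j$, $b_j$ be the Chern roots of $\cA$, $\cB$, and let $g$ be a
symmetric polynomial in those of $\cQ$. The class of $X_+$ in the Grassmann
bundle is the Euler class of $\cA^\vee\otimes\cQ$. Hence
\[
 \pi_{+*}g=\sum_{|I|=N}g(b_I)
 \frac{\prod_{i\in I}\prod_j(b_i-a_j)}{\prod_{i\in I,\,j\notin I}(b_i-b_j)}
 =\frac1{N!}\Res\frac{g(z)\prod_{i\ne j}(z_i-z_j)}{\prod_iY(z_i)},
\]
since $Y(z)=\prod(z-b_j)/\prod(z-a_j)$. Now use \eqref{eq:E} and
\eqref{eq:stab}.
\end{proof}

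\begin{Remark}
Take $\Phi=c_1(\mu)^d\prod_{f=1}^{N_f}e(\cV_0\otimes e^{m_f})$ with
$N_f\le2r$. Then any $m$ with $N_m\ge0$ and $d\le2k+r+m(2r-N_f)$ gives the
integral over $\bM(k,n)$ for all $n$. To see this, consider the $j$th term of
\cite[Th.~1.5]{P3} at a wall $a\ge m$. There $\Phi$ has degree at most
$d+aN_f$ in $\hbar_1$, and the other factor has degree
$2(j-1)-(2N_a+r+2j)$. The sum is at most $-2$, so the residue vanishes.
\end{Remark}

\section{Applications -- Universal classes}\label{sec:appl}

We now bring the formulas into the form of \cite[Th.~2.6]{P3}, in which $c_2$
decreases. The tool is the case $k=1$, $m=0$ of Proposition~\ref{prop:Gr}:
\begin{equation}\label{eq:Hecke}
 X_+(n,1)\cong X_-(n+1,1).
\end{equation}
The relations it gives are Nekrasov's Dyson--Schwinger equations \cite{Ne}.
They are obtained in this way in \cite[\S4]{LLS} for Hilbert schemes.

\subsection{Cohomological version}
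Let $\Phi(\cE)=\exp(\sum_i\tau_i\ch_{p_i}(\cE)/\gamma_i)$, where the $\tau_i$
are formal variables and the $\gamma_i$ are $(\C^*)^2$-equivariant homology
classes of $\bp$. We regard $c_1,c_2,\dots$ as independent variables and work
in $\Q[\ve_1,\ve_2][c_1,c_2,\dots][[\vec\tau]]$. Put
$f(z)=\Phi(-p^*\cO_0\boxtimes e^z)$ and, with $N=N_m$,
\[
 H_m=\Phi\Bigl(\sum_{a=0}^{m-1}C_a\boxtimes\cW\Bigr)\,
 \det\left(\Res\frac{z^{N-1+i-j}\,\Phi(-C_{m-1}\boxtimes e^z)}{Y(z)}
 \right)_{1\le i,j\le N}.
\]
Let $g\mapsto g^z$ be the substitution of the $c_i$ defined by
\[
 Y(x)\longmapsto Y(x)\Bigl(1+\frac{\ve_1\ve_2}{(x-z)(x-z+\ve)}\Bigr),
\]
expanded at $x=\infty$. Let $\ev$ set $c_i=0$ for all $i>r$. Define a
continuous $\Q[\ve_1,\ve_2][[\vec\tau]]$-linear operator $\sR$ as follows. It
kills monomials in $c_1,\dots,c_r$. Any other monomial is $c_ig$, where $i>r$
is the largest index that occurs, and we put
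\[
 \sR(c_ig)=\Res\frac{(\ve-z)^{i-r-1}f(z)\,g^z}{Y(z)}.
\]

\begin{Theorem}\label{thm:Omega}
\textup{(1)} For $j\ge0$ and $m\ge\max(1,j-k)$, the class
\[
 \Omega_j=\ev\,\sR^{j+s_m}H_m
\]
is independent of $m$. These are the unique classes involving only
$c_1,\dots,c_r$ such that, for all $n$,
\[
 \int_{\bM(k,n)}\Phi(\cE)=\sum_{j\ge0}\int_{M(n-j)}\Phi(p^*\cF)\,\Omega_j.
\]

\textup{(2)} Modulo $\ve_1\ve_2$, the class $\Omega_j$ is the coefficient of
$\q^{j+s_m}$ in $H_m|_{Y=\mathsf Y}$. Here $\mathsf Y$ is the unique power
series in $\q$ with
\[
 \mathsf Y(z)=\sum_{i=0}^r(-1)^ic_iz^{r-i}
 +(-1)^{r-1}\q\left[\frac{f(z+\ve)}{\mathsf Y(z+\ve)}\right]_{<0},
\]
and $[\ ]_{<0}$ keeps the negative powers of $z$.
\end{Theorem}

\begin{proof}
(1) Write $\langle g\rangle=\sum_n\q^n\int_{M(n)}\Phi(p^*\cF)g$. On
\eqref{eq:Hecke} put $z=c_1(\cQ)$, so that $c_1(\cS^\vee)=\ve-z$. The
push-forward formula for projective bundles gives
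\[
 \pi_{+*}z^j=\Res\frac{z^j}{Y(z)},\qquad \pi_{-*}(\ve-z)^j=c_{r+1+j}.
\]
By \eqref{eq:F}, the class $\pi_-^*(\Phi(p^*\cF)g)$ equals
$\Phi(p^*\cF)f(z)g^z$, with coefficients pulled back by $\pi_+$. Multiply it
by $(\ve-z)^{i-r-1}$ and integrate through each projection. This gives
$\langle c_ig\rangle=\q\langle\sR(c_ig)\rangle$ for the monomials above. Thus
$\langle g\rangle=\langle\ev g\rangle+\q\langle\sR g\rangle$ for all $g$, and
so
\[
 \langle g\rangle=\langle\rho g\rangle,\qquad
 \rho=\sum_{i\ge0}\q^i\ev\sR^i.
\]

Since $\Phi$ is multiplicative and
$\prod_{i\ne j}(z_i-z_j)=\det(z_i^{N-j})\det(z_i^{j-1})$,
Theorem~\ref{thm:res} becomes
\begin{equation}\label{eq:Hm}
 \sum_n\q^n\int_{\bM^m(k,n)}\Phi(\cE)=\q^{-s_m}\langle H_m\rangle
 =\langle\q^{-s_m}\rho H_m\rangle.
\end{equation}
The space $M(0)$ is a point, on which $\Phi$ is invertible and
$c_1,\dots,c_r$ are algebraically independent. Therefore a Laurent series
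$\Omega$ in $\q$ involving only $c_1,\dots,c_r$ is determined up to order
$\q^j$ by $\langle\Omega\rangle$ up to the same order. It follows that
$\q^{-s_m}\rho H_m$ has no negative powers of $\q$. By \eqref{eq:stab}, its
$j$th coefficient is independent of $m\ge j-k$. This proves (1).

(2) Modulo $\ve_1\ve_2$ we have $g^z=g$. The substitution
$\sigma\colon Y\mapsto\mathsf Y$ is a ring homomorphism which fixes
$c_1,\dots,c_r$. The equation for $\mathsf Y$ says that
$\sigma(c_i)=\q\,\sigma(\sR c_i)$ for $i>r$. Hence
$\sigma=\ev+\q\,\sigma\sR$, which forces $\sigma=\rho$.
\end{proof}

\subsection{$K$-theory version}
Assume $|l|<r$. Let $\se_i$, $\sh_i$ be the exterior and symmetric powers of
the class of $\cW$, and $\bar\se_i$, $\bar\sh_i$ those of its dual. They are
zero for $i<0$. The class of $S_{(j^N)}\cW$ is
$\det(\se_{N+a-b})_{1\le a,b\le j}$. As in \cite[\S3.4]{P3}, we single out
\[
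 U_i=\se_i\quad\bigl(0<i\le\tfrac{r-l}2\bigr),\qquad
 U_i=\bar\se_{r-i}\quad\bigl(\tfrac{r-l}2<i<r\bigr).
\]

\begin{Theorem}\label{thm:poly}
For every $d\in\Z$ there is a unique polynomial
\[
 \Omega^K_{l,k,d}\in
 \Z[q_1^{\pm1},q_2^{\pm1},w^{\pm1}][\q,U_1,\dots,U_{r-1}]
\]
with $\bZ_{l,k,d}=\langle\Omega^K_{l,k,d}\rangle_l$. Let $m$ be as in
\eqref{eq:blowup}. At $q_1=q_2=w=1$, the polynomial is obtained from the
class of $\q^{-s_m}\bS_{N_m,d_{m-1}}$ by requiring the series
$E=\sum\se_i(-x)^i$ and $\bar E=\sum\bar\se_i(-x)^{r-i}$ to solve
\begin{equation}\label{eq:SW}
 E+\frac{(-1)^r\q\,x^{r-l}}{E}=1+\sum_{i=1}^{r-1}U_i(-x)^i+(-x)^r.
\end{equation}
\end{Theorem}

\begin{proof}
On \eqref{eq:Hecke} we have, for all $i\in\Z$,
\begin{gather*}
 \pi_{+*}\cQ^i=\eta_i:=\sh_i+(-1)^{r-1}w^{-1}\bar\sh_{-i-r},\\
 \pi_{-*}\cS^{i-r}=(-1)^{i-r}(\bar\se_{r-i}-w^{-1}\se_i).
\end{gather*}
To check this, split $\cA$ and $\cB$ into line bundles $a$ and $b$. The
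Koszul resolution and localization express the left sides as the sums of
residues in $\C^*$ of
\[
 z^i\,\frac{\prod(1-a/z)}{\prod(1-b/z)}\,\frac{dz}z
 \qquad\text{and}\qquad
 -z^{i-r}\,\frac{\prod(1-z/b)}{\prod(1-z/a)}\,\frac{dz}z .
\]
Evaluating at $0$ and $\infty$ instead gives the right sides.

Regard the $\se_i$ and $\bar\se_i$ with $i>0$ as independent variables. For a
polynomial $g$ in them, write $g[\cW-(1-q_1)(1-q_2)z]=\sum_ag_az^a$, where
$z$ is a line bundle. As before, \eqref{eq:F} gives
\begin{equation}\label{eq:DS}
 \bigl\langle(\bar\se_{r-i}-w^{-1}\se_i)\,g\bigr\rangle_l
 =(-q)^{i-r}\,\q\sum_a\langle\eta_{i-r+l+a}\,g_a\rangle_l.
\end{equation}
Put $\deg\se_i=i(r+l)$ and $\deg\bar\se_i=i(r-l)$. Then
$\deg g_a\le\deg g-\max(a(r+l),-a(r-l))$. So every term on the right of
\eqref{eq:DS} has degree at most
\[
 \deg g+\max\bigl(i(r+l),(r-i)(r-l)\bigr)-(r^2-l^2).
\]
We use \eqref{eq:DS} to remove a factor $\se_i$ when $i>(r-l)/2$, and a
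factor $\bar\se_{r-i}$ otherwise. The removed factor attains the maximum
above. It is replaced by a multiple of $U_i$, $1$ or $0$, of no larger
degree, and the additional terms have smaller degree. By induction on the
degree, and then on the number of factors to be removed, every
$\langle g\rangle_l$ is the bracket of a polynomial in $\q$ and the $U_i$.

Apply this to \eqref{eq:blowup}. The $U_i$ are algebraically independent over
$\Z[q_1^{\pm1},q_2^{\pm1},w^{\pm1}]$ on $M(0)$. As in the previous proof,
this gives uniqueness and excludes negative powers of $\q$.

At $q_1=q_2=w=1$ we have $g_0=g$ and $g_a=0$ for $a\ne0$. The reduction is
then made modulo the ideal generated by the coefficients of
\[
 \bar E-E-(-1)^r\q\,x^{r-l}(E^{-1}-\bar E^{-1}).
\]
Since $|l|<r$, equation \eqref{eq:SW} has unique solutions $E=1+O(x)$ and
$\bar E=(-x)^r+O(x^{r-1})$. Substituting them kills the ideal. It also fixes
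each $U_i$, because $-l<(r-l)/2<r-l$. The last assertion follows.
\end{proof}

\subsection{Example}
Let $r=2$, $q_1=q_2=w=1$. For $k=0$ and $\Phi=\exp(-t\ch_2(\cE)/[C])$ we find
$H_1=1+c_3t^3/6+c_4t^4/12+\cdots$, with $\sR c_3=0$ and $\sR c_4=-1$. Thus
$\Omega_1=-2t^4/4!+\cdots$, in agreement with \cite[\S1.6]{P3}.

For $l=0$ and $U=U_1$, equation \eqref{eq:SW} gives $\se_2=1-\q$,
$\se_3=\q U$ and $\se_4=\q(1-\q-U^2)$. Hence
\begin{align*}
 \Omega^K_{0,0,-2}&=\se_2^2-\se_1\se_3=(1-\q)^2-\q U^2,\\
 \Omega^K_{0,1,-2}&=\se_3^2-\se_2\se_4=\q\,(U^2-(1-\q)^2).
\end{align*}
Up to normalization these are two of the blow-up polynomials of \cite{G}.

\section{Partition function}\label{sec:part}

\subsection{Blow-up equations}
Put $Z_l(\vec w;\q)=\langle1\rangle_l$. Let the superscripts $(1)$ and $(2)$
replace $(q_1,q_2)$ by $(q_1,q_2/q_1)$ and $(q_1/q_2,q_2)$ respectively. The
fixed point formula (\cite[\S3]{NY}, \cite[\S3.1]{P3}) reads
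\begin{equation}\label{eq:loc}
 \bZ_{l,k,d}=\sum_{k_1+\dots+k_r=k}A_{\vec k}\;
 Z_l^{(1)}(\vec wq_1^{\vec k};\q q_1^{-d})\,
 Z_l^{(2)}(\vec wq_2^{\vec k};\q q_2^{-d}).
\end{equation}
Here $A_{\vec k}$ is the contribution of the fixed point
$E_{\vec k}=\bigoplus w_\alpha\cO(-k_\alpha C)$, at which
$n=\sum k_\alpha(k_\alpha+1)/2$. Together with \eqref{eq:blowup}, this is a
blow-up equation for every $d$ when $|l|<r$.

For $l=r$, the critical integers are finite in number exactly when
$d\le k+r$. For $l=-r$ the condition is $d\ge-k$. So \eqref{eq:blowup}
applies to at least one side of the next identity, and the whole range
$|l|\le r$ is covered. Put
\begin{gather*}
 \chi_j=\frac{q_1^{-j}}{(1-q_1)(1-q_2/q_1)}
       +\frac{q_2^{-j}}{(1-q_2)(1-q_1/q_2)},\\
 \Lambda_y[g]=\exp\Bigl(-\sum_{j\ge1}\frac{(-y)^j}{j}\,g(q_1^j,q_2^j)\Bigr).
\end{gather*}

\begin{Theorem}\label{thm:dual}
With $\delta=d-k-r$ and $y=(-1)^{r+1}wq^{-r}\q$, we have
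\[
 \bZ_{r,k,d}(\vec w;\q)=\Lambda_y[q\chi_{\delta+1}-\chi_\delta]\,
 (q^{d-r}\q)^k\,\bZ_{-r,-k,d-r}(\vec w^{-1};q^{-r}\q).
\]
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:dual}}
Define
\begin{align*}
 Z_l^-(\vec w;\q)&=Z_{-l}(\vec w^{-1};q^{-l}\q),\\
 \bZ^-_{l,k,d}(\vec w;\q)&=(q^{d-l}\q)^k\,
 \bZ_{-l,-k,d-l}(\vec w^{-1};q^{-l}\q).
\end{align*}
We compare $Z_l$ with $Z_l^-$. This is a comparison of stable and co-stable
ADHM data, of the kind studied in \cite{O,OS} and, in rank two, in \cite{Sh}.
We include a proof of the form we need.

The fixed points $E=E_{\vec k}$ and $E^\vee$ have the same tangent space.
Serre duality gives $\cV_0|_{E^\vee}=q^{-1}\cV_1^\vee|_E$ and
$\cV_1|_{E^\vee}=q^{-1}\cV_0^\vee|_E$. Therefore
\[
 \q^n\cL_{l,d}|_E=(q^{d-l}\q)^k\,(q^{-l}\q)^{n-k}\,\cL_{-l,d-l}|_{E^\vee}.
\]
Since $q^{(i)}=q/q_i$, it follows that \eqref{eq:loc} also holds for $\bZ^-$
and $Z^-$, with the same $A_{\vec k}$.

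We claim that $Z_l=Z_l^-$ for $0\le l\le r-2$. By \eqref{eq:blowup}, we have
$\bZ_{l,0,d}=Z_l$ and $\bZ^-_{l,0,d}=Z_l^-$ for $d=l,l+1,l+2$. Suppose that
$Z_l-Z_l^-=D\q^n+O(\q^{n+1})$ with $n\ge1$. For $k=0$, the factor
$A_{\vec k}$ is divisible by $\q$ unless $\vec k=0$. So \eqref{eq:loc} gives
\[
 D=q_1^{-nd}D^{(1)}+q_2^{-nd}D^{(2)}
\]
for three consecutive values of $d$. The Vandermonde determinant shows that
$D=0$, which proves the claim.

Apply the claim in rank $r+1$ at level $r-1$, with framing $W+u$ and counting
variable $-u\q$, and let $u\to\infty$. A fixed point contributes to $Z_l$ the
term $\q^n\det V^l/\bigwedge_{-1}T^\vee$, where $V$ is the fiber of $\cV$ and
\[
 T^\vee=WV^\vee+qVW^\vee-(1-q_1)(1-q_2)VV^\vee.
\]
The terms of $Z^-_l$ have the same form, with $V$ the fiber of
$q^{-1}\cV^\vee$ for the dual framing. In rank $r+1$ write $V=V'+uV''$, with
$V'$ and $V''$ independent of $u$. The factors coupling $V'$ to $V''$ have
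the form $\frac{(1-x)(1-qx)}{(1-q_1x)(1-q_2x)}$ with $x\to0$ or $\infty$, so
they tend to $1$. The other factors which involve $u$ combine with the
numerator to give, for a weight $z$ of $V'$ or of $V''$ respectively,
\[
 \frac{-u\q\,z^{r-1}}{(1-u/z)(1-qz/u)}\to\q z^r,\qquad
 \frac{-u\q\,(uz)^{r-1}}
 {\prod_\alpha(1-\frac{w_\alpha}{uz})(1-\frac{quz}{w_\alpha})}\to yz^{-1}.
\]
Hence $Z_r\,\zeta_{-1}(y)=Z_r^-\,\zeta_1(qy)$, where $\zeta_l(y)$ is the rank
one function $Z_l(1;y)$.

On the Hilbert scheme, $R\Gamma(\det\cV)=\bigwedge^n\C[x_1,x_2]$ \cite{H}.
This and Serre duality give $\zeta_{\pm1}(y)=\Lambda_y[\chi_0]$, where
$\chi_0=1/((1-q_1)(1-q_2))$. Thus
\[
 Z_r=\Lambda_y[(q-1)\chi_0]\,Z_r^-.
\]
Insert this into \eqref{eq:loc}. In the $i$th factor $y$ becomes
$yq_i^{-\delta}$, independently of $\vec k$. The product of the two
prefactors is $\Lambda_y[q\chi_{\delta+1}-\chi_\delta]$, and the remaining
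sum is $\bZ^-_{r,k,d}$.\qed

\section{Quiver description}\label{sec:quiver}

We prove Proposition~\ref{prop:Gr}.

\subsection{The two projections}
The space $M(n)$ parametrizes maps $x_i\colon q_iV\to V$, $I\colon W\to V$,
$J\colon qV\to W$ with $[x_1,x_2]+IJ=0$, such that $\Ima I$ generates $V$.
The monad at the origin is
\[
 qV\xrightarrow{\ \alpha=(x_2,-x_1,J)\ }q_1V\oplus q_2V\oplus W
 \xrightarrow{\ \beta=(x_1,x_2,I)\ }V.
\]
The map $\beta$ is surjective, and $\cA=q\cV$, $\cB=\Ker\beta$.

The twist $E\mapsto E(-mC)$ identifies $\bM^m(k,n)$ with
$\bM^0(N,n+s_{m+1})$. By \cite{P1}, \cite[\S4.1]{P3}, the latter parametrizes
maps
\[
 B_i\colon q_iV_1\to V_0,\quad\partial\colon V_0\to V_1,\quad
 I\colon W\to V_0,\quad J\colon qV_1\to W
\]
with $B_1\partial B_2-B_2\partial B_1+IJ=0$, such that $\Ima I$ generates
$V_0\oplus V_1$. Here $\dim V_0=n+s_{m+1}$ and $\dim V_1=n+s_m$, and the
weights are those which make the monad of \cite[\S4.1]{P3} equivariant. The
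generation condition implies that $\partial$ and $\beta'=(B_1,B_2,I)$ are
surjective. Put $\cQ=\Ker\partial$.

The maps $(\partial B_1,\partial B_2,\partial I,J)$ on $V_1$ define a point
of $M(n+s_m)$. We have $\partial\beta'=\beta$ and $\beta'\alpha=0$. So
$\beta'$ induces a surjection $\cB\to\cQ$ which kills $\Ima\alpha$.
Conversely, given such a surjection, let $V_0$ be the quotient of
$q_1V_1\oplus q_2V_1\oplus W$ by its kernel. The quotient map defines
$B_1,B_2,I$, and $\beta$ induces $\partial$. A subrepresentation containing
$\Ima I$ contains $V_1$ by the stability of the ADHM datum, and then contains
$V_0$. This gives the isomorphism with $X_+$.

The maps $(B_1\partial,B_2\partial,I,J\partial)$ on $V_0$ define a point of
$M(n+s_{m+1})$ at which $q\cQ\subset\Ker\alpha$. Conversely, if a subspace
$\cQ\subset V_0$ is killed by $x_1,x_2,J$, these maps descend to
$V_1=V_0/\cQ$. They satisfy the relation and the generation condition, since
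$\partial$ is surjective. This gives the isomorphism with $X_-$, with
$\cS=q\cQ$.

All these constructions work in families. The dimension
$r(\dim V_0+\dim V_1)-N^2$ of $\bM^m(k,n)$ equals both expected dimensions.

\subsection{Universal sheaves}\label{subsec:univ}
For $a\in\Z$ consider the $K$-theory classes
\[
 \cF_a=Rp_*\cE(-aC),\quad \cQ_a=R\Gamma(\cE\otimes C_{-a}),\quad
 \cV_{(a)}=-R\Gamma(\cF_a(-\ell_\infty)).
\]
The rank of $\cQ_a$ is $N_a$. From $\cO-\cO(-C)=\cO_C$ and
$p^*\cO_0=\cO_C-q\,\cO_C(C)$ we get
\begin{equation}\label{eq:Fa}
 \cF_{a-1}-\cF_a=\cO_0\boxtimes\cQ_a,\qquad \cF_a|_0=\cQ_{a+1}-q\cQ_a.
\end{equation}
In particular $\cV_{(a)}-\cV_{(a-1)}=\cQ_a$. The spaces $V_0$ and $V_1$ of
the previous subsection give $\cV_{(m)}$ and $\cV_{(m-1)}$, so $\cQ=\cQ_m$.

A class on $\PP^2\times\bM^m$ is determined by $R\Gamma$ of its twists by
multiples of $\ell_\infty$. It is therefore determined by one of these and
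its restriction to $\ell_\infty$. This shows that
$\cF_a=W\otimes\cO-\cO_0\boxtimes\cV_{(a)}$, and likewise
$\cF=W\otimes\cO-\cO_0\boxtimes\cV$. Hence $\cF_{m-1}=\pi_+^*\cF$ and
$\cF_m=\pi_-^*\cF$, which proves \eqref{eq:F}. We also get
$\det(\cF_a|_0)=w$.

By the description of the $K$-group of a blow-up, we can write
$\cE(-mC)=p^*\mathcal G+\cO_C\boxtimes\cU$. Twist by $\cO(C)$. Applying
$Rp_*$ then gives $\mathcal G=\cF_{m-1}$, and applying
$R\Gamma(\,\cdot\,|_C)$ gives $\cU=-\cQ_m$. Since
$\cO(mC)=\cO+\sum_{a=0}^{m-1}C_a$, this proves \eqref{eq:E}.

Finally put $L_a=\det\cV_{(a)}$ and $D_a=\det\cQ_a$. By \eqref{eq:Fa},
$L_a=L_{a-1}D_a$ and $D_{a+1}=wq^{N_a}D_a$. We have
$\cL_{l,d}=L_0^lD_0^{-d}$, and for $a\ge0$
\[
 \kappa_aL_{a-1}^lD_a^{-d_{a-1}}=\kappa_aL_a^lD_a^{-d_a}
 =\kappa_{a+1}L_a^lD_{a+1}^{-d_a}.
\]
So all of these line bundles are isomorphic to $\cL_{l,d}$. The case $a=m$ is
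\eqref{eq:L}, because $D_{m+1}=w\det\cS$.\qed

\section{Wall-crossing}\label{sec:wall}

In the first two subsections, $M$ is any smooth variety with a torus action,
and $\cW=[\alpha\colon\cA\to\cB]$ is an equivariant complex with ranks $n$
and $n+r$. Put $w=\det\cW$, and define $X_\pm(N)$ as in \S\ref{subsec:Gr}. We
assume that the zero schemes which occur are empty or of the expected
dimension.

Proposition~\ref{prop:flip} is an instance of the quantization theorem
\cite{Te}, and Proposition~\ref{prop:Schur} belongs to the derived
Borel--Weil--Bott theory of Jiang \cite{J}. The exact ranges matter here, so
we deduce both from the following form of Bott's theorem.

\begin{Lemma}\label{lem:Bott}
Let $\mathcal G$ be a vector bundle of rank $b$ on $M$, and $U$ a vector
space of dimension $u$. Let $g\colon G\to M$ be the Grassmann bundle of rank
$u$ quotients $\cU$ of $\mathcal G$, regarded as the quotient by $\GL(U)$ of
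an open subset of $\Hom(\mathcal G,U)$. If
$\nu_1\ge\dots\ge\nu_u\ge u-b$, then the restriction map
\[
 \bigl(S_\nu U\otimes\Sym(\mathcal G\otimes U^\vee)\bigr)^{\GL(U)}
 \longrightarrow Rg_*S_\nu\cU
\]
is an isomorphism.
\end{Lemma}

\begin{proof}
By the Cauchy formula, the source is $S_\nu\mathcal G$ if $\nu_u\ge0$, and
zero otherwise. If $u>b$, both sides vanish. If $u\le b$, Bott's theorem
\cite[\S4.1]{We} gives the same description of the target, in degree zero.
The map is injective on each fiber, being restriction to a dense open set.
\end{proof}

\subsection{Walls which preserve cohomology}

\begin{Proposition}\label{prop:flip}
Let $N\ge0$ and $-N\le j\le N+r$. For $X_+(N+r)$ and $X_-(N)$ we have
\[
 R\pi_{+*}\det\cQ^{-j}\cong R\pi_{-*}(w\det\cS)^{-j}.
\]
\end{Proposition}

\begin{proof}
Both spaces are empty if $N>n$. Otherwise take $U$ of dimension $u=n-N$. Let
$\mathbb H$ be the total space of $\Hom(\cA,\cB)$, and $\mathbb Y$ that of
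$\Hom(\cA,U)\oplus\Hom(U,\cB)$. Composition maps $\mathbb Y$ to $\mathbb H$.
Let $\mathbb X_+$ be the quotient by $\GL(U)$ of the locus where $U\to\cB$ is
injective. Let $\mathbb X_-$ be the quotient of the locus where $\cA\to U$ is
surjective. These are vector bundles over Grassmann bundles, and they have
projective morphisms $\Pi_\pm$ to $\mathbb H$. Write $\cU$ for the bundle
induced by $U$. Restriction gives $\cO_{\mathbb H}$-linear maps
\begin{equation}\label{eq:restr}
 \bigl(\det U^j\otimes\cO_{\mathbb Y}\bigr)^{\GL(U)}
 \longrightarrow R\Pi_{\pm*}\det\cU^j.
\end{equation}

We check that they are isomorphisms after push-forward by the affine map
$\mathbb H\to M$. For $\Pi_-$, apply Lemma~\ref{lem:Bott} to $\cA$ and $U$.
All weights of $\det U^j\otimes\Sym(U\otimes\cB^\vee)$ have entries at least
$j$, and $j\ge-N=u-n$. For $\Pi_+$, apply it to $\cB^\vee$ and $U^\vee$. All
weights of $\det(U^\vee)^{-j}\otimes\Sym(\cA\otimes U^\vee)$ have entries at
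least $-j$, and $-j\ge u-(n+r)$.

The fiber products of $\mathbb X_\pm$ with the section
$\alpha\colon M\to\mathbb H$ are $X_\pm$, with $\cQ=\cB/\cU$ and
$\cS=\Ker(\cA\to\cU)$. The section is locally cut out by $n(n+r)$ equations.
By the dimension assumption, these remain a regular sequence on the smooth
varieties $\mathbb X_\pm$. So the two squares are Tor-independent, and base
change gives $R\pi_{+*}\det\cU^j\cong R\pi_{-*}\det\cU^j$. Both line bundles
in the statement are $\det\cU^j\otimes\det\cB^{-j}$.
\end{proof}

\subsection{The remaining walls}

\begin{Proposition}\label{prop:Schur}
For $X_+(N)$ we have $R\pi_{+*}\det\cQ^{-j}\cong\bS_{N,j}$ whenever the right
side is defined.
\end{Proposition}

\begin{proof}
We may assume $N>0$. First let $j\le r-N$, and take $U$ of dimension $N$. The
Koszul complex of the section $\phi\mapsto\phi\alpha$ on $\Hom(\cB,U)$ is
\[
 \textstyle\bigwedge^\bullet(\cA\otimes U^\vee)\otimes\Sym(\cB\otimes U^\vee)
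 =\Sym(\cW\otimes U^\vee)
 =\bigoplus_\lambda S_\lambda\cW\otimes S_\lambda U^\vee,
\]
where the last decomposition is one of complexes. On the Grassmann bundle it
gives a resolution of $\cO_{X_+}$. All weights of
$\det U^{-j}\otimes\bigwedge^i(\cA\otimes U^\vee)$ have entries at least
$-j-n\ge N-(n+r)$. So Lemma~\ref{lem:Bott} applies term by term, and
\[
 R\pi_{+*}\det\cQ^{-j}\cong
 \bigl(\det U^{-j}\otimes\Sym(\cW\otimes U^\vee)\bigr)^{\GL(U)}.
\]
This is $S_{((-j)^N)}\cW$ if $j\le0$, and zero if $j>0$.

The relative tangent class of $\pi_+$ is $(\cW-\cQ)^\vee\otimes\cQ$. Its
dualizing complex is therefore $w^N\det\cQ^{-r}[N(r-N)]$, and duality gives
\[
 R\pi_{+*}\det\cQ^{-j}\cong
 (R\pi_{+*}\det\cQ^{j-r})^\vee\otimes w^{-N}[N(N-r)].
\]
This settles the cases with $j\ge N$.

There remains the case $0<j<N<r$. The part of the previous proof about
$\Pi_+$ applies with $u=n+r-N$, since $-j\ge u-(n+r)$. Now $u>n$, and every
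summand $S_\nu U$ of $\det U^j\otimes\Sym(U\otimes\cB^\vee)$ has $u$ nonzero
rows. Thus $S_\nu\cA=0$, and the source of \eqref{eq:restr} vanishes. By base
change, so does $R\pi_{+*}\det\cQ^{-j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $m=0$, then $0$ is not critical, so $N_0\ge0$. If $m\ge1$, then $N_m>0$
because $|k|<r$. As $m-1$ is critical, either $N_m<r$, or $N_m\ge r$ and
$d_{m-1}\notin[r-N_m,N_m]$. In both cases $\bS_{N_m,d_{m-1}}$ is defined.

Let $m\le a<b$. By Proposition~\ref{prop:Gr}, the spaces $\bM^a(k,n)$ and
$\bM^{a+1}(k,n)$ are $X_-(N_a)$ and $X_+(N_a+r)$ over the same base
$M(n+s_{a+1})$. By \eqref{eq:L}, the line bundle $\cL_{l,d}$ on them is the
pull-back of $\kappa_{a+1}\det\cV^l$, tensored with $(w\det\cS)^{-d_a}$ and
$\det\cQ^{-d_a}$ respectively. Since $a$ is not critical,
Proposition~\ref{prop:flip} gives
\[
 H^i(\bM^{a+1}(k,n),\cL_{l,d})\cong H^i(\bM^a(k,n),\cL_{l,d}).
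\]
By \eqref{eq:stab} we have $\bM(k,n)=\bM^b(k,n)$, so we may compute on
$\bM^m(k,n)=X_+(n+s_m,N_m)$. The first line of \eqref{eq:L} and
Proposition~\ref{prop:Schur} finish the proof.\qed

\section{Projective surfaces}\label{sec:proj}

Let $p\colon\widehat X\to X$ be the blow-up of a smooth projective surface at
a point $0$. Fix an ample class $H$ and a line bundle $L$ with
$\gcd(r,L\cdot H)=1$. Now $M(n)$ parametrizes $H$-stable sheaves with
determinant $L$ and $c_2=n$. The spaces $\bM^m(k,n)$ are those of \cite{P2},
with determinant $p^*L(-kC)$. We use two results of
\cite[Prop.~3.37, Th.~4.1]{P2}; see also \cite[\S2]{JLZ}.
\begin{itemize}
\item For $m\gg0$, the space $\bM^m(k,n)$ is the moduli space $\bM(k,n)$ of
sheaves which are stable for $p^*H-\epsilon C$, $0<\epsilon\ll1$.
\item Sending $E$ to the pair $p_*E(-mC)\subset p_*E(-(m-1)C)$ gives the two
isomorphisms of Proposition~\ref{prop:Gr}. The quotient of the pair gives
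$\cQ=\cS$.
\end{itemize}
The dimensions need no longer be the expected ones. We use the virtual
classes of the trace-free obstruction theories on $M(n)$ and $\bM(k,n)$.

We twist each universal sheaf by a formal $r$th root of a line bundle, so
that its determinant is pulled back from the surface. For $v\in K(X)$ put
$\lambda(v)=\det R\Gamma(\cF\otimes v)^{-1}$ on $M(n)$. On the blow-up put
$\lambda(v)=\det R\Gamma(\cE\otimes p^*v)^{-1}$ and $\mu=\det\cQ_0^{-1}$.
Virtual Euler characteristics are given by the virtual Riemann--Roch formula
\cite{FG}.

\begin{Theorem}
Set $q_1=q_2=w=1$, so that $\ve_1=\ve_2=c_1=0$.

\textup{(1)} The formulas of Theorem~\ref{thm:res}, for $m\gg0$, and of
Theorem~\ref{thm:Omega} hold for virtual integrals over $\bM(k,n)$. Slant
products may be taken with any even homology classes of $\widehat X$.

\textup{(2)} Let $v$ have rank $l$ with $|l|<r$, let $d\in\Z$, and let $m$ be
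as in \eqref{eq:blowup}. Then
\[
 \chi^{\vir}(\bM(k,n),\lambda(v)\otimes\mu^d)
 =\chi^{\vir}(M(n+s_m),\lambda(v)\otimes\bS_{N_m,d_{m-1}}).
\]
This number is also the coefficient of $\q^n$ in
$\sum_{n'}\q^{n'}\chi^{\vir}(M(n'),\lambda(v)\otimes\Omega^K_{l,k,d})$.
\end{Theorem}

\begin{proof}
The schemes $X_\pm$ are truncations of derived Grassmannians \cite{J} over
the quasi-smooth derived moduli space \cite{STV}. They therefore carry
perfect obstruction theories, with virtual tangent classes
\[
 \pi_+^*T^{\vir}+(\cW-\cQ)^\vee\otimes\cQ,\qquad
 \pi_-^*T^{\vir}-(\cW+\cS)\otimes\cS^\vee.
\]
By the functoriality of virtual pull-backs \cite{Kh}, the image of
$[X_\pm]^{\vir}$ in the Grassmann bundle is the pull-back of $[M]^{\vir}$
capped with the Euler class of $\cA^\vee\otimes\cQ$ or $\cS^\vee\otimes\cB$.

The proofs of \eqref{eq:Fa} and \eqref{eq:E} apply to $X$, and give
\[
 \cE(-mC)=p^*\cF_{m-1}-\cO_C\boxtimes\cQ=p^*\cF_m-C_0\boxtimes\cQ.
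\]
We have $\chi(\cO,\cO_C)=\chi(C_a,C_a)=1$,
$\chi(\cO_C,\cO)=\chi(\cO,C_0)=0$ and $\chi(C_0,\cO)=-1$. It follows that
both virtual tangent classes are equal to $-R\Hom(\cE,\cE)_0$. The virtual
class of a projective scheme depends only on the scheme and on its virtual
tangent class \cite[Th.~4.6]{Si}. Hence $[X_+]^{\vir}=[X_-]^{\vir}$ on
$\bM^m(k,n)$, and this class is $[\bM(k,n)]^{\vir}$ for $m\gg0$.

Thus the push-forward computations in Theorem~\ref{thm:res} and
\S\ref{sec:appl} hold virtually, and so does \eqref{eq:Hm}. The series $f$
and $H_m$ depend only on the restrictions to $C$ of the Poincar\'e duals of
the $\gamma_i$. So they are specializations of series from the framed case.
In particular $\q^{-s_m}\rho H_m$ has no negative powers of $\q$, and its
coefficients stabilize to the $\Omega_j$. Since $M(n)$ is empty for $n\ll0$,
this proves (1).

For (2), apply Propositions~\ref{prop:flip} and~\ref{prop:Schur} to the
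tautological map on $\Hom(\C^n,\C^{n+r})$, equivariantly for the maximal
torus of $\GL_n\times\GL_{n+r}$. The dimension assumption holds there. We
obtain universal identities in $\cA$ and $\cB$ for the push-forwards of the
Koszul classes. By Riemann--Roch they apply to virtual Euler
characteristics. Formula \eqref{eq:L} holds with $\lambda(v)$ in place of
$\det\cV^l$, by \eqref{eq:Fa}. The proof of Theorem~\ref{thm:main}, with
$b\gg0$, now gives the first assertion. The relations \eqref{eq:DS} hold for
the same reason, and they give the second.
\end{proof}

\end{document}
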